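\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\f{\frac}
\def\C{\mathbb{C}}
\def\la{\langle}
\def\ra{\rangle}
\newenvironment{pf}{\noindent\emph{Proof}. }{\hfill\rule{1.3ex}{1.3ex}\medskip}

\begin{document}
\title{Dunkl connections, $\vee$-systems\\ and the generalized $\epsilon$-system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunkl connections are flat torsionless connections with simple poles along an arrangement of hyperplanes, whose residues are multiples of orthogonal projections. They include Veselov's $\vee$-systems and the dual connections of the bi-flat $F$-manifolds attached to reflection groups. We classify the irreducible ones in every dimension $n\ge 9$, assuming that the scalar product is nondegenerate on the strata (as it is when it is positive definite). All of them come from the two connections of the generalized $\epsilon$-system. In particular, the only irreducible real $\vee$-systems in dimension $n\ge9$ are the deformations of $A_n$ and $B_n$ found by Chalykh and Veselov. The root system $E_8$ shows that the bound on the dimension is sharp.
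\end{abstract}

\section{Introduction}

A \emph{Dunkl system} of dimension $n$ is given by the following data:
\begin{itemize}
\item a complex vector space $V$ of dimension $n$ with a nondegenerate form $\la\,,\ra$, either symmetric bilinear or Hermitian;
\item a finite set $R$ of pairwise non-proportional vectors spanning $V$, called \emph{roots}. We require the form to be nondegenerate on every subspace spanned by roots. This is automatic for a positive definite Hermitian form, and for real roots in a complexified Euclidean space;
\item nonzero numbers $h_\alpha$, $\alpha\in R$, such that the connection on $V^*$
\begin{equation}\label{dunkl}
\nabla_\xi\eta=\d_\xi\eta-\xi\star\eta,\qquad
\xi\star\eta=\sum_{\alpha\in R}h_\alpha\f{\alpha(\xi)\alpha(\eta)}{\alpha(x)}\,\alpha^\vee,\qquad\alpha^\vee=\la\,\cdot\,,\alpha\ra,
\end{equation}
is flat or, equivalently, such that the product $\star$ is associative.
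\end{itemize}
The system is \emph{irreducible} if $R$ is not the union of two nonempty mutually orthogonal subsets.

The Hermitian version is due to Couwenberg, Heckman and Looijenga \cite{CHL}, who used it to construct complex hyperbolic orbifolds. The bilinear version is equivalent \cite{AL14,FV18} to Veselov's notion of $\vee$-system \cite{V}, which describes the solutions of the WDVV equations of the form $\sum_\alpha\alpha(x)^2\log\alpha(x)$. Products of type \eqref{dunkl} arise as almost duals of the Frobenius manifolds of Coxeter groups \cite{Du}. More generally, they are the dual products of the bi-flat $F$-manifolds attached to well generated complex reflection groups \cite{AL17,AL26}.

The known examples fall into two groups. There are infinite series, defined in all dimensions and depending on many parameters \cite{CV,CHL}. There is also a long list of exceptional systems, obtained by restriction and deformation from exceptional reflection groups and Lie superalgebras \cite{FV07,FV08}. The classification of $\vee$-systems has been open since \cite{V}. The partial results we know of concern systems with few roots in dimension three \cite{LST,SV}, or real line arrangements with equal weights \cite{P}. We are not aware of a complete answer in any dimension $n\ge3$.

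In \cite{L}, extending \cite{AL13}, Lorenzoni constructed bi-flat $F$-manifolds from solutions of the Darboux-Egorov system with unequal degrees of homogeneity. His main example in arbitrary dimension is the \emph{generalized $\epsilon$-system}. Its natural connection $\nabla^{(1)}$ and its dual connection $\nabla^{(2)}$ depend on parameters $\epsilon_1,\dots,\epsilon_N$ and are recalled in Section 6, together with the unit $e$ and the dual product $*$. Here we prove that, beyond dimension eight, this one example accounts for all Dunkl systems.

\begin{theorem}\label{main}
Let $\nabla$ be the connection of an irreducible Dunkl system of dimension $n\ge9$. Then, in suitable linear coordinates and for suitable nonzero $\epsilon_1,\dots,\epsilon_N$, one of the following holds:
\begin{itemize}
\item[(i)] $N=n+1$ and $\nabla$ is the connection induced by $\nabla^{(1)}$ on $\C^N/\C e$;
\item[(ii)] $N=n+2$, $\sum_i\epsilon_i=0$, and $\nabla$ is the restriction of that induced connection to the hyperplane $\sum_i\epsilon_iu^i=0$;
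\item[(iii)] $N=n$ and $\nabla$ is the pull-back of $\nabla^{(2)}+\nu\,*$ under $u^i=x_i^m$, for some $\nu\in\C$ and some integer $m\ge2$.
\end{itemize}
If the form is bilinear, then $m=2$ in (iii). If the form is positive definite and all $h_\alpha$ are positive, then (ii) does not occur.
\end{theorem}

This solves the classification problem for real $\vee$-systems in all dimensions $n\ge9$ (Corollary \ref{vee}). The statement is false for $n=8$, because of $E_8$.

The same threshold appears in two earlier classifications. One is that of star-closed systems of lines at angles $60^\circ$ and $90^\circ$ \cite{CGSS}. The other is that of crystallographic arrangements \cite{CH}. Both rest on an integrality assumption. A Dunkl system has no such property and no group of symmetries, and there is no a priori bound on its angles or on the number of roots in a plane. Our proof is a counting argument. It uses a single consequence of flatness, condition (V) below, which resembles the star-closure of \cite{CGSS}. It needs no classification in low dimension and no computer calculation.

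In Section 2 we pass from connections to configurations of roots. Section 3 contains two inequalities. The first is known from work on the Sylvester-Gallai problem and on the Miyaoka-Yau inequality \cite{DGOS,BP}. Section 4 gives criteria for a configuration to belong to the infinite series. In Section 5 we play the two inequalities against each other in dimension $9$. Section 6 returns to connections and proves Theorem \ref{main}.

\section{From Dunkl connections to configurations of roots}

The form is linear in its first argument. A bar denotes complex conjugation in the Hermitian case and the identity in the bilinear case.

Put $\rho_\alpha(v)=h_\alpha\la v,\alpha\ra\alpha$. By Kohno's criterion (see \cite{CHL,FV18}), the connection \eqref{dunkl} is flat if and only if, for every plane $P$ spanned by roots, the operator $\rho_P=\sum_{\gamma\in R\cap P}\rho_\gamma$ commutes with $\rho_\alpha$ for all $\alpha\in R\cap P$. In particular
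\begin{equation}\label{kohno}
\rho_P(\alpha)=\sum_{\gamma\in R\cap P}h_\gamma\la\alpha,\gamma\ra\gamma\in\C\alpha,\qquad\alpha\in R\cap P .
\end{equation}
Modulo $\alpha$, this sum cannot have exactly one nonzero term. Hence:
\begin{itemize}
\item[(V)] \emph{if $\alpha,\beta$ are distinct non-orthogonal roots, their plane contains a third root which is not orthogonal to $\alpha$.}
\end{itemize}

We now forget the numbers $h_\alpha$. A \emph{configuration} is a finite set $X$ of pairwise non-proportional roots, each considered up to a factor, such that (V) holds and the form is nondegenerate on every subspace spanned by roots. We write $V_X$ for the span of $X$ and call $\dim V_X$ the \emph{rank}.

A \emph{flat} is the intersection of $X$ with a subspace; it is again a configuration. We say that $X$ is \emph{connected} if the graph of non-orthogonal pairs of roots is connected. The spans of the connected components of a flat form an orthogonal direct sum, so these components are flats too.

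A \emph{coatom} of $X$ is a flat of corank one. A \emph{largest coatom} is one with as many roots as possible, and $c(X)$ is the number of roots outside it. For $0\ne v\in V_X$ we have
\begin{equation}\label{wc}
w_X(v):=|\{\beta\in X:\la v,\beta\ra\ne0\}|\ \ge\ c(X),
\end{equation}
since the roots orthogonal to $v$ lie in a coatom.

\begin{proposition}\label{largest}
Every largest coatom of a connected configuration of rank at least $2$ is connected.
\end{proposition}

\begin{pf}
Suppose that a largest coatom $X'$ of $X$ has two components $X_1,X_2$, with $c(X_1)\ge c(X_2)$. Replace $X_2$ by one of its largest coatoms. This gives a flat $F$ of corank two with $|X'|=|F|+c(X_2)$.

Since $X$ is connected, some root $\alpha\notin X'$ is not orthogonal to $X_1$. By \eqref{wc} it is non-orthogonal to at least $c(X_1)$ roots $\beta\in X_1$. Each plane spanned by $\alpha$ and such a $\beta$ contains a third root. These roots are distinct and lie outside $F$. So the coatom spanned by $F$ and $\alpha$ has at least $|F|+c(X_1)+1>|X'|$ roots, a contradiction.
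\end{pf}

Our main tool is a substitute for the set of weights of a representation. Let $X$ be connected. An \emph{$X$-set} is a finite nonempty set $S\subset V_X\setminus\{0\}$ with the following property: if $s\in S$, $\beta\in X$ and $\la s,\beta\ra\ne0$, then the line $s+\C\beta$ contains another point $s'\in S$ with $\la s',\beta\ra\ne0$. We say that $s'$ is obtained from $s$ by a \emph{move along $\beta$}.

Let $X'$ be a connected coatom of a configuration $X$, and let $u\in V_X$ be a nonzero vector orthogonal to $X'$. Thus $V_X=\C u\oplus V_{X'}$ and $\la u,u\ra\neq0$. There are two ways of producing $X'$-sets.
\begin{itemize}
\item Write the roots of $X\setminus X'$ as $u+t$, with $t\in V_{X'}$, and let $T=T(X,X')$ be the set of the nonzero vectors $t$ so obtained. It is nonempty exactly when $X$ is connected. In that case it is an $X'$-set, by (V) applied to $\beta\in X'$ and $u+t$. The set $X\setminus X'$ consists of $u+T$ and possibly $u$.
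\item Let $X$ be connected and let $S$ be an $X$-set. Intersect $S$ with a coset of $V_{X'}$, project orthogonally to $V_{X'}$ and discard $0$. The result, if nonempty, is an $X'$-set, which we call a \emph{level} of $S$. The sizes of the levels add up to at most $|S|$.
\end{itemize}

\begin{lemma}\label{basic}
Let $X$ be connected of rank $k$ and let $S$ be an $X$-set. Then:
\begin{itemize}
\item[(a)] $|S|\ge w_X(s)+1\ge c(X)+1$ for every $s\in S$;
\item[(b)] every root is parallel to the difference of two points of $S$, so $S$ lies in no affine hyperplane of $V_X$;
\item[(c)] $2|X|\le k|S|$.
\end{itemize}
\end{lemma}

\begin{pf}
(a) Moves of $s$ along different roots give different points.

(b) A root that is not orthogonal to $S$ is parallel to a difference of points of $S$, and there is at least one such root. These roots lie in the span of $S$, so they are orthogonal to all the remaining roots. Since $X$ is connected, there are no remaining roots.

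(c) Choose a basis $s_1,\dots,s_k$ of $V_X$ inside $S$. Each root is non-orthogonal to at least one $s_i$, and at most $k$ roots are non-orthogonal to exactly one. Hence $2|X|-k\le\sum_iw_X(s_i)\le k(|S|-1)$.
\end{pf}

\section{Two inequalities}

In this Section $X$ is a connected configuration of rank $k$. For a root $\alpha$ put
$$\ell(\alpha)=\sum_{P\ni\alpha}(|X\cap P|-2),$$
where $P$ runs over the planes spanned by roots. By (V), every other root that is not orthogonal to $\alpha$ lies with $\alpha$ in a plane containing $p\ge3$ roots. Since $p-1\le2(p-2)$ for such $p$,
\begin{equation}\label{cl}
c(X)\le w_X(\alpha)\le2\ell(\alpha)+1 .
\end{equation}

The first inequality is that of de Borbon and Panov \cite{BP} for stable arrangements; see \cite{DGOS} for a closely related bound. We check stability and, for completeness, include a proof based on the isotropic position of Barthe and Forster \cite{Ba,Fo}.

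\begin{proposition}\label{first}
$\displaystyle\sum_{\alpha\in X}(\ell(\alpha)+2)\le\f{2|X|^2}{k}$.
\end{proposition}

\begin{pf}
Let $F\ne X$ be a connected flat of rank $j$. It is a coatom of some connected flat $Y$. By Lemma \ref{basic}(c), $|Y|-|F|\ge|T(Y,F)|\ge2|F|/j$, so that $|Y|/(j+1)>|F|/j$. Iterating, $|F|/j<|X|/k$. Splitting an arbitrary flat into components, we obtain
\begin{equation}\label{stable}
|X\cap U|<\f{|X|}{k}\dim U\qquad\text{for every subspace }0\ne U\ne V_X .
\end{equation}

Fix an auxiliary positive definite Hermitian product on $V_X$, and consider all positive definite Hermitian products $(\,,)$ of determinant one with respect to it. We claim that $\Phi=\sum_\alpha\log(\alpha,\alpha)$ attains a minimum on this set.

Take a sequence of products leaving every compact set, with eigenvalues $\lambda_1\le\dots\le\lambda_k$. Passing to a subsequence, we may assume that orthonormal eigenbases converge. Let $U_j$ be spanned by the first $j$ vectors of the limit basis. A root outside $U_{j-1}$ satisfies $(\alpha,\alpha)\ge{\rm const}\cdot\lambda_j$ along the sequence, with a positive constant. Summation by parts gives
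$$\Phi\ge\sum_{j<k}\Big(\f{j|X|}{k}-|X\cap U_j|\Big)\log\f{\lambda_{j+1}}{\lambda_j}-{\rm const},$$
which tends to infinity by \eqref{stable}. This proves the claim.

Let $\pi_\alpha$ be the orthogonal projection onto $\C\alpha$ for a minimizing product. The vanishing of the first variation says that $\sum_\alpha\pi_\alpha=\f{|X|}{k}{\rm Id}$. Hence $\sum_{\alpha,\beta}{\rm tr}\,\pi_\alpha\pi_\beta=|X|^2/k$. For a plane with $p$ roots, the sum of their projections has rank $2$ and trace $p$, so its square has trace at least $p^2/2$. Therefore
$$\f{|X|^2}{k}\ge|X|+\sum_P\f{|X\cap P|\,(|X\cap P|-2)}{2}=|X|+\f12\sum_\alpha\ell(\alpha).$$
\end{pf}

The second inequality bounds $c(X)$ in terms of an arbitrary $X$-set.

\begin{proposition}\label{second}
For every $X$-set $S$ and every $0<\lambda\le2$,
$$2|X|\ge\Big(1-\f\lambda2\Big)k\,c(X)-\f{|S|-c(X)}{2\lambda}.$$
In particular, taking $\lambda=1/4$ for $k=6$ and $\lambda=2/7$ for $k=7$,
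\begin{align}
29\,c(X)&\le8|X|+8|S|\qquad(k=6),\label{six}\\
31\,c(X)&\le8|X|+7|S|\qquad(k=7).\label{seven}
\end{align}
\end{proposition}

\begin{pf}
Give $\C^S$ its standard Hermitian product. Let $\mathcal F\subset\C^S$ consist of the restrictions of those affine functions on $V_X$ whose sum over $S$ is zero. By Lemma \ref{basic}(b), $\dim\mathcal F=k$. The kernel $K(s,t)=\sum_if_i(s)f_i(t)^*$, where $*$ is complex conjugation, does not depend on the orthonormal basis $f_1,\dots,f_k$ of $\mathcal F$. It satisfies
$$\sum_sK(s,s)=k,\qquad\sum_tK(t,s)=0,\qquad\sum_t|K(t,s)|^2=K(s,s).$$

For each root $\beta$, choose a permutation $\sigma_\beta$ of $S$ that fixes the points orthogonal to $\beta$ and moves every other point along $\beta$. To do so, permute cyclically the points not orthogonal to $\beta$ on each line parallel to $\beta$. We can choose the basis so that $f_2,\dots,f_k$ are constant in the direction of $\beta$. Then they are $\sigma_\beta$-invariant, and so
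\begin{equation}\label{two}
\sum_s{\rm Re}\big(K(s,s)-K(\sigma_\beta s,s)\big)=1-{\rm Re}\,(f_1\circ\sigma_\beta,f_1)\le2 .
\end{equation}

Fix $s$ and put $w=w_X(s)$. The points $\sigma_\beta s\ne s$ form a set $B_s$ of $w$ distinct points. The indicator function of $B_s$, minus its mean, has squared norm $w(|S|-w)/|S|$. By the Cauchy-Schwarz inequality,
$$\Big|\sum_{t\in B_s}K(t,s)\Big|\le\sqrt{wK(s,s)\,\f{|S|-w}{|S|}}\le\f\lambda2\,wK(s,s)+\f{|S|-w}{2\lambda|S|}.$$
Summing \eqref{two} over $\beta$, we get
$$2|X|\ge\sum_s\left[\Big(1-\f\lambda2\Big)w_X(s)K(s,s)-\f{|S|-w_X(s)}{2\lambda|S|}\right].$$
It remains to use $w_X(s)\ge c(X)$.
\end{pf}

\section{The classical configurations}

Let $e_1,\dots,e_N$ be an orthogonal basis of some space, with $\la e_i,e_i\ra=1/\epsilon_i$, and put $\epsilon=\sum_i\epsilon_i$. We call a configuration \emph{classical} if it has one of the following forms.
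\begin{itemize}
\item \emph{Type $A$}: $\epsilon\ne0$ and the roots are the vectors $e_i-e_j$. The rank is $N-1$.
\item \emph{Type $A^0$}: $\epsilon=0$ and the roots are the images of the $e_i-e_j$ in the quotient of their span by its radical $\C\sum_i\epsilon_ie_i$. The rank is $N-2$.
\item \emph{Type $G_m$}, $m\ge2$: the roots are the vectors $e_i-\zeta e_j$, with $i<j$ and $\zeta^m=1$, together with the $e_i$ for $i$ in some subset $I\subset\{1,\dots,N\}$. The rank is $N$.
\end{itemize}

In types $A$ and $G_m$, the roots not involving a given index form a coatom of the same type. In type $A^0$, the roots not involving two given indices $p,q$ form a coatom of type $A$. Indeed, the only other root that could lie in their span is $e_p-e_q$, and this would require $\epsilon_p+\epsilon_q=0$, making that root isotropic.

\subsection{Two criteria}

\begin{lemma}\label{frame}
Let $X$ be connected of rank $k\ge3$, let $X'$ be a connected coatom, and put $T=T(X,X')$. Suppose that $\la t,t'\ra$ takes the same value $g$ for all non-proportional $t,t'\in T$. Then $X$ is classical.
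\end{lemma}

\begin{pf}
By Lemma \ref{basic}(b), $T$ spans $V_{X'}$ and every root of $X'$ is parallel to a difference of points of $T$.

\emph{Case $g=0$.} The directions of $T$ form an orthogonal basis $e_1,\dots,e_{k-1}$ of $V_{X'}$. Write $T=\bigcup_iA_ie_i$ with $A_i\subset\C^*$. Let $i\ne j$, $a\in A_i$ and $b\in A_j$. The roots $u+ae_i$ and $u+be_j$ are not orthogonal, and the only possible third root in their plane is $ae_i-be_j$. So this vector is a root.

Moving a point $a'e_i\in T$ along it, we can only reach $(a'b/a)e_j$. Thus $A_j$ is stable under the group $H_i$ generated by the ratios of elements of $A_i$. It follows that $|A_i|\le|H_i|\le|A_j|$ for all $i\ne j$. So all the $A_i$ are cosets of the group of $m$-th roots of unity, for one and the same $m$.

Put $e_k=u$ and rescale the other $e_i$. Then $X$ consists of all the $e_i-\zeta e_j$ with $\zeta^m=1$, and of some of the $e_i$. If $m=1$, some $e_i$ must be a root for the rank to be $k$, and (V) fails for $\alpha=e_i$, $\beta=e_i-e_j$. So $X$ is of type $G_m$.

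\emph{Case $g\ne0$.} Two proportional points of $T$ have product $g$ with a third point, so they coincide. Then $u$ is not a root, since otherwise (V) would fail for $\alpha=u$, $\beta=u+t$.

Write $T=\{t_i\}$ and $\beta_i=u+t_i$, so that $\la\beta_i,\beta_j\ra=a_0+a_i\delta_{ij}$. Each root of $X'$ has the form $\beta_j-\beta_l$, and $t_i$ is non-orthogonal to one of them. Hence $a_i\ne0$. A linear relation $\sum x_i\beta_i=0$ gives $\sum x_i=0$ and then $x_ia_i=0$. So the $\beta_i$ form a basis of $V_X$.

The plane of $\beta_i,\beta_j$ therefore contains no roots other than $\beta_i$, $\beta_j$ and $\beta_i-\beta_j$. At least one of these differences is a root, and (V) for $\alpha=\beta_i$, $\beta=\beta_i-\beta_j$ gives $a_0\ne0$. Then (V) shows that all the differences are roots. So $X$ is of type $A$, with $\beta_i=e_i-e_0$ and $\la e_i,e_i\ra=a_i$ for $0\le i\le k$.
\end{pf}

\begin{proposition}\label{half}
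Let $X$ be connected and non-classical, of rank at least $3$, and let $X'$ be a connected coatom. For every $X$-set $S$ there is an $X'$-set $S'$ with $|S'|\le|S|/2$.
\end{proposition}

\begin{pf}
It is enough to show that $S$ has at least two levels. Suppose instead that all the points of $S$ off the axis $\C u$ lie in one coset $\lambda u+V_{X'}$. By Lemma \ref{basic}(b), $S$ contains a point $\mu u$ with $\mu\ne\lambda$, and $\mu\ne0$ by definition.

For $t\in T(X,X')$, a move of $\mu u$ along the root $u+t$ leaves the axis. So it leads to the point $s_t=\lambda u+(\lambda-\mu)t$ of $S$. Let $t'\in T(X,X')$ be non-proportional to $t$. The line $s_t+\C(u+t')$ misses the axis and meets the coset only at $s_t$. Hence no move is possible along it, and
$$0=\la s_t,u+t'\ra=\lambda\la u,u\ra+(\lambda-\mu)\la t,t'\ra .$$
So $\la t,t'\ra$ is constant, and $X$ is classical by Lemma \ref{frame}. This is a contradiction.
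\end{pf}

\subsection{Extensions of classical configurations}

In types $A$ and $A^0$, a vector $t$ is described by the numbers $\phi_j=\la t,e_j\ra$, up to a common additive constant. It is orthogonal to $e_i-e_j$ exactly when $\phi_i=\phi_j$, and a move along $e_i-e_j$ changes only $\phi_i$ and $\phi_j$. We call $t$ \emph{simple} if $N-1$ of the $\phi_j$ are equal. We shall use two elementary facts about a non-simple vector $t$:
\begin{itemize}
\item it is non-orthogonal to at least $2(N-2)$ roots;
\item if $N\ge5$, it stays non-simple when we delete an index from a largest class of equal $\phi_j$.
\end{itemize}

\begin{lemma}\label{nonsimple}
Let $X$ be of type $A$ with $N\ge4$. An $X$-set $S$ containing a non-simple point has at least $\binom N2-1$ elements.
\end{lemma}

\begin{pf}
For $N=4$ this is Lemma \ref{basic}(a). For $N\ge5$, delete an index $i$ so that the given point $t$ stays non-simple. By induction, the level of $t$ has at least $\binom{N-1}2-1$ elements.

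Move $t$ along a root $e_i-e_j$ with $\phi_j\ne\phi_i$. The new point lies in a different coset. The $N-2$ unchanged values are not all equal, so its projection is nonzero. Hence it gives a second level, which has at least $N-1$ elements by Lemma \ref{basic}(a).
\end{pf}

\begin{proposition}\label{ext}
Let $X$ be connected, and let $X'$ be a largest coatom which is classical of rank at least $5$. Then either $X$ is classical, or $X'$ has rank $5$ and $|X'|\le2|S|$ for every $X'$-set $S$.
\end{proposition}

\begin{pf}
Put $T=T(X,X')$, and let $X''$ be a connected coatom of $X'$. The roots $u+t$ coming from one level of $T$ lie, together with $X''$, in a coatom of $X$. Since $X'$ is a largest coatom,
\begin{equation}\label{bound}
\text{every level of $T$ has at most $|X'|-|X''|$ elements.}
\end{equation}

\emph{Type $A^0$} ($N\ge7$). Here $\sum_j\epsilon_j\phi_j=0=\sum_j\epsilon_j$, so no nonzero vector is simple. If the rank is $5$, then $|X'|=21$ and every $X'$-set has at least $2(N-2)+1=11$ elements. This is the second alternative.

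If $N\ge8$, delete two indices so that a given point of $T$ stays non-simple. With $M=N-2\ge6$, its level has at least $\binom M2-1$ elements. This exceeds $2M+1=|X'|-|X''|$, contradicting \eqref{bound}.

\emph{Type $A$} ($N\ge6$). Suppose that $T$ has a non-simple point, and delete one index so that it stays non-simple. With $M=N-1\ge5$, its level has at least $\binom M2-1>M$ elements, contradicting \eqref{bound}.

So every point of $T$ is a multiple of some $\hat e_i$, the orthogonal projection of $e_i$ to $V_{X'}$. We have $\hat e_i-\hat e_j=e_i-e_j$ and
$$\la\hat e_i,\hat e_j\ra=\f{\delta_{ij}}{\epsilon_i}-\f1\epsilon,$$
and any $N-1$ of the $\hat e_i$ are linearly independent. A move of $a\hat e_i$ along $e_i-e_j$ can only reach $a\hat e_j$. Hence $T=\{a\hat e_i:a\in\Lambda,\ 1\le i\le N\}$ for some $\Lambda\subset\C^*$. If $|\Lambda|=1$, Lemma \ref{frame} applies.

Otherwise let $a\ne b$ be in $\Lambda$. For $i\ne j$, the plane of $u+a\hat e_i$ and $u+b\hat e_j$ contains no third root. So these roots are orthogonal, that is, $a\bar b=\epsilon\la u,u\ra$. This forces $\Lambda=\{a,b\}$. Moreover $\la u+a\hat e_i,u+b\hat e_i\ra=a\bar b/\epsilon_i\ne0$, and the third root in this plane can only be $u$.

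Thus the roots of $X$ are the differences of the $N+2$ points
$$\hat e_1,\ \dots,\ \hat e_N,\qquad p=-u/a,\qquad q=-u/b,$$
where $\la p,q\ra=1/\epsilon$. Define $1/\epsilon_{N+1}=\la p,p-q\ra$ and $1/\epsilon_{N+2}=\la q,q-p\ra$; both are nonzero. The differences of the $N+2$ points then have the same scalar products as the vectors $e_i-e_j$, $1\le i,j\le N+2$. Since $X$ has rank $N$, it is of type $A^0$.

\emph{Type $G_m$} ($N\ge5$). Let $\sigma(t)$ be the number of nonzero coordinates of $t$. If $\sigma(t)=1$ for all $t\in T$, Lemma \ref{frame} applies. So assume that this is not the case.

Put $M=N-1$. If $X''$ is obtained by deleting the index $i$, the bound in \eqref{bound} is $mM$ for $i\notin I$ and $mM+1$ for $i\in I$. On the other hand, a vector of $V_{X''}$ with $\sigma$ nonzero coordinates is non-orthogonal to at least
$$Q_M(\sigma)=m\sigma(M-\sigma)+(m-1)\binom\sigma2$$
of the roots $e_j-\zeta e_l$ of $X''$. The function $Q_M$ is concave. Since $m\ge2$ and $M\ge4$,
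$$Q_M(2)=mM+m(M-3)-1>mM,\qquad Q_M(M-1)\ge mM+2m-3>mM .$$

Suppose that $2\le\sigma(t)\le N-1$ for some $t\in T$. We can delete an index so that between $2$ and $M-1$ nonzero coordinates remain. By Lemma \ref{basic}(a), the level of $t$ then has at least $mM+2$ elements, contradicting \eqref{bound}.

So $\sigma$ takes only the values $1$ and $N$ on $T$, and $\sigma(t)=N$ for some $t$. Delete an index $i$, chosen outside $I$ if possible. The level of $t$ has at least $Q_M(M)+|I\setminus\{i\}|+1$ elements. Now $Q_M(M)\ge mM$, except for $(m,M)=(2,4)$, where $Q_M(M)=mM-2$. So \eqref{bound} is violated unless $m=2$, $N=5$ and $|I|\le1$.

Suppose that $I=\{1\}$. A move changes at most two coordinates, so it preserves the condition $\sigma=5$. We claim that for every $t\in T$ with $\sigma(t)=5$, at least $2^j$ points of $T$ with $\sigma=5$ agree with $t$ in all the coordinates beyond the $j$-th. For $j=1$, move along $e_1$. For $j>1$, a move along one of $e_1\pm e_j$ changes the $j$-th coordinate, and we apply induction to the two points. Taking $j=4$, we get a level with at least $16>8$ elements, contradicting \eqref{bound}.

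There remains $I=\emptyset$. Then $X'$ is a configuration $D_5$, with $20$ roots. Let $S$ be any $X'$-set. If some $s\in S$ has $\sigma(s)\ge2$, then $|S|>\min(Q_5(2),Q_5(5))=10$. Otherwise moves from a point $ae_i$ produce all ten points $\pm ae_j$. In both cases $|X'|\le2|S|$.
\end{pf}

\section{Configurations in dimension $n\ge9$}

\begin{theorem}\label{conf}
Every connected configuration of rank $n\ge9$ is classical.
\end{theorem}

\begin{pf}
Let $X_n$ be the configuration, and define $X_{k-1}$ recursively as a largest coatom of $X_k$. All the $X_k$ are connected, by Proposition \ref{largest}. Put
$$c_k=c(X_k)=|X_k|-|X_{k-1}|.$$
By Proposition \ref{ext}, if $X_k$ is classical for some $k\ge6$, then so are $X_{k+1},\dots,X_n$. We may therefore assume that $X_6,X_7,X_8,X_9$ are all non-classical, and look for a contradiction.

\emph{Step 1: the flat $X_7$ is small.} Let $S_8=T(X_9,X_8)$, so that $c_9-1\le|S_8|\le c_9$. Proposition \ref{half} gives $X_k$-sets $S_k$ with
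$$|S_k|\le\tfrac12|S_{k+1}|,\qquad k=7,6,5.$$
We claim that $|X_5|\le2|S_5|$. If $X_5$ is classical, this follows from Proposition \ref{ext}, because $X_6$ is not classical. Otherwise there is an $X_4$-set $S_4$ with $|S_4|\le\f12|S_5|$, and parts (c) and (a) of Lemma \ref{basic} give
$$|X_5|=|X_4|+c_5\le2|S_4|+|S_5|\le2|S_5| .$$
In either case $|X_5|\le|S_6|$. Substituting $c_6=|X_6|-|X_5|$ in \eqref{six}, we get
$$21|X_6|\le29|X_5|+8|S_6|\le37|S_6|\le\tfrac{37}{2}|S_7| .$$
Substituting $c_7=|X_7|-|X_6|$ in \eqref{seven}, we get
$$23|X_7|\le31|X_6|+7|S_7|\le\tfrac{1441}{42}|S_7|<\tfrac{69}{2}|S_7| .$$
Hence
\begin{equation}\label{small}
|X_7|<\tfrac32|S_7|\le\tfrac34c_9 .
\end{equation}

\emph{Step 2: the flat $X_7$ is large.} Write $r=|X_9|$, $x=c_9$ and $y=c_8$, and consider the function $\ell$ on $X_9$. By \eqref{cl}, $\ell(\alpha)+2>x/2$ for every root. Proposition \ref{first} then gives
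\begin{equation}\label{xupper}
x<\tfrac49r .
\end{equation}
Each of the roots $\alpha=u+t$, $t\in S_8$, is non-orthogonal to at least $y$ roots of $X_8$. These span with $\alpha$ distinct planes, each containing a third root. So $\ell(\alpha)\ge y$ for at least $x-1$ roots outside $X_8$. Also $y\le x-1$, by Lemma \ref{basic}(a). Proposition \ref{first} now gives
\begin{equation}\label{large}
\tfrac29r^2\ge(x-1)(y+2)+\tfrac12(r-x)x\ge xy+\tfrac12(r-x)x .
\end{equation}

\emph{Step 3: comparison.} Since $|X_7|=r-x-y$, inequality \eqref{small} says that $y>r-\f74x$. Together with $y<x$ this gives $x>\f4{11}r>\f29r$. Inserting $y>r-\f74x$ in \eqref{large}, we find $\f29r^2>\f32rx-\f94x^2$, that is,
$$(9x-2r)(9x-4r)>0 .$$
As the first factor is positive, this contradicts \eqref{xupper}.
\end{pf}

\begin{remark}
{\rm For $E_8$ the chain of largest coatoms is $E_8\supset E_7\supset E_6\supset D_5$, with $120,63,36,20$ roots. The construction of Step 1 produces sets with $56$, $27$ and $10$ points, and Proposition \ref{first} is an equality. This configuration is not classical: it has no plane with more than three roots, and it has more roots than any classical configuration of rank $8$ with that property.}
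\end{remark}

\section{The generalized $\epsilon$-system}

In canonical coordinates $u^1,\dots,u^N$, the generalized $\epsilon$-system has unit $e=\sum_i\d_i$ and dual product $c^{*i}_{jk}=\delta^i_j\delta^i_k/u^i$. The nonzero Christoffel symbols of its two flat connections are the following \cite{L}, where $i\ne j$:
\begin{align*}
\Gamma^{(1)i}_{ij}&=\f{\epsilon_j}{u^i-u^j},&
\Gamma^{(1)i}_{jj}&=-\Gamma^{(1)i}_{ij},&
\Gamma^{(1)i}_{ii}&=-\sum_{l\ne i}\Gamma^{(1)i}_{il},\\
\Gamma^{(2)i}_{ij}&=\f{\epsilon_j}{u^i-u^j},&
\Gamma^{(2)i}_{jj}&=-\f{u^i}{u^j}\Gamma^{(2)i}_{ij},&
\Gamma^{(2)i}_{ii}&=-\sum_{l\ne i}\f{u^l}{u^i}\Gamma^{(2)i}_{il}-\f1{u^i}.
\end{align*}
The connection $\nabla^{(1)}$ descends to $\C^N/\C e$, and $\sum_i\epsilon_iu^i$ is one of its flat coordinates. The connections $\nabla^{(2)}+\nu\,*$ are flat for all $\nu$.

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{conf}, $R$ is classical. It remains to determine the numbers $h_\alpha$. We treat types $A$ and $A^0$ as the case $m=1$.

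Let $i,j,l$ be distinct indices. The roots $\alpha=e_i-\zeta e_j$, $\beta=e_i-\theta e_l$ and $\beta-\alpha$ are the only ones in their plane. Apply \eqref{kohno} to the root $\beta-\alpha$ and look at the coefficient of $e_i$. This gives
$$h_\alpha\,\zeta\bar\zeta/\epsilon_j=h_\beta\,\theta\bar\theta/\epsilon_l .$$
Hence $h_\alpha\zeta\bar\zeta=C_i\epsilon_i\epsilon_j$, where $C_i$ does not depend on $j$ or $\zeta$. Writing the same root as $e_j-\zeta^{-1}e_i$, we find $h_\alpha=C_j\epsilon_i\epsilon_j$. So all the $C_i$ are equal to a constant $C$, and $\zeta\bar\zeta=1$ whenever $\zeta^m=1$. In the bilinear case this forces $m\le2$. We have obtained
\begin{equation}\label{hij}
h_{e_i-\zeta e_j}=C\epsilon_i\epsilon_j .
\end{equation}
If the form is positive definite, the $\epsilon_i$ are real. If moreover the $h_\alpha$ are positive, \eqref{hij} shows that the $\epsilon_i$ all have the same sign, which excludes type $A^0$.

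In type $G_m$, put $\kappa_i=h_{e_i}/\epsilon_i$ for $i\in I$ and $\kappa_i=0$ otherwise. On the plane $P$ of $e_i$ and $e_j$,
$$\rho_P(e_i)=(Cm\epsilon_j+\kappa_i)e_i,\qquad\rho_P(e_j)=(Cm\epsilon_i+\kappa_j)e_j .$$
Since $e_i-e_j$ is an eigenvector, these two eigenvalues coincide. Hence
\begin{equation}\label{hi}
\kappa_i=Cm\epsilon_i+\gamma
\end{equation}
for a constant $\gamma$. From now on we write $\epsilon_i$ for $C\epsilon_i$.

In types $A$ and $A^0$, use the $e_i$ as coordinates $u^i$. For $\alpha=u^i-u^j$ we have $h_\alpha\alpha^\vee=\epsilon_j\d_i-\epsilon_i\d_j$, so that \eqref{dunkl} has the Christoffel symbols of $\nabla^{(1)}$. In type $A$ the space $V^*$ is $\C^N/\C e$. In type $A^0$ it is the hyperplane $\sum_i\epsilon_iu^i=0$ in this quotient. These are cases (i) and (ii).

In type $G_m$, use the $e_i$ as coordinates $x_i$. For $\alpha=x_i-\zeta x_j$ we have $h_\alpha\alpha^\vee=\epsilon_j\d_i-\zeta^{-1}\epsilon_i\d_j$. Summing over $\zeta$ and using \eqref{hi}, we find
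$$\Gamma^i_{ij}=\f{m\epsilon_jx_j^{m-1}}{x_i^m-x_j^m},\qquad
\Gamma^i_{jj}=-\f{x_i}{x_j}\Gamma^i_{ij},\qquad
\Gamma^i_{ii}=-\sum_{l\ne i}\f{m\epsilon_lx_i^{m-1}}{x_i^m-x_l^m}-\f{m\epsilon_i+\gamma}{x_i}.$$
These are the Christoffel symbols of the pull-back of $\nabla^{(2)}+\nu\,*$ under $u^i=x_i^m$, where $\nu$ is determined by $\gamma=1-m(\nu+\sum_l\epsilon_l)$. This is case (iii).
\hfill\rule{1.3ex}{1.3ex}

\subsection{Real $\vee$-systems}

Let $\mathcal A$ be a finite spanning set of pairwise non-proportional covectors on a real vector space, and use the Euclidean structure $\sum_{\alpha\in\mathcal A}\alpha\otimes\alpha$. Following \cite{V}, $\mathcal A$ is a \emph{$\vee$-system} if \eqref{kohno} holds with all $h_\alpha=1$. This is the condition for $\sum_\alpha\alpha(x)^2\log\alpha(x)$ to solve the WDVV equations.

\begin{corollary}\label{vee}
Up to linear transformations and changes of sign of the covectors, every irreducible real $\vee$-system in dimension $n\ge9$ is one of the following systems of \cite{CV}:
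\begin{align*}
A_n(c)&=\big\{\sqrt{c_ic_j}\,(e_i-e_j):\ 0\le i<j\le n\big\},\\
B_n(\gamma;c)&=\big\{\sqrt{c_ic_j}\,(e_i\pm e_j):\ 1\le i<j\le n\big\}\cup\big\{\sqrt{2c_i(c_i+\gamma)}\,e_i:\ 1\le i\le n\big\}.
\end{align*}
Here $c_i>0$, and in the second family $c_i+\gamma\ge0$ and zero covectors are omitted.
\end{corollary}

\begin{pf}
All the arguments above apply without change over $\mathbb R$, where $m\le2$. Type $A^0$ is excluded by positivity. The lengths of the covectors are read off from \eqref{hij} and \eqref{hi}, after renaming the constants.
\end{pf}

The arrangements of types $A$ and $G_m$ are free \cite{OT}. So the conjecture of Feigin and Veselov \cite{FV18}, that the arrangement of a $\vee$-system is free, holds for all irreducible real $\vee$-systems of dimension $n\ge9$.

\begin{remark}
{\rm Two questions are not settled here. The first is to determine all the exceptional systems in dimensions $3\le n\le8$. The second concerns complex $\vee$-systems in which the form degenerates on some subspace spanned by roots, which our definition excludes.}
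\end{remark}

\end{document}
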